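\documentclass[tbtags]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbb R}

\begin{document}
\sloppy

\title{The existence of transition densities for $\Lambda$-Wright--Fisher processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $\Lambda$-Wright--Fisher process with finitely many alleles, irreducible mutation and analytic frequency-dependent selection. We prove that its law at a positive time is absolutely continuous if and only if $\int p^{-2}\Lambda(dp)=\infty$. No regularity of $\Lambda$ is assumed: the measure may be purely atomic, and the paths may have infinite variation. The density is due to the drift, since without drift the law can be singular even if the $\Lambda$-coalescent has no dust. For two alleles we also show that stationary distributions have a density for every $\Lambda\neq0$.
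\end{abstract}

\section{Introduction and main results}

The $\Lambda$-Wright--Fisher processes are the forward-in-time counterparts of the coalescents with multiple mergers of Pitman \cite{pi} and Sagitov \cite{sa}; see Donnelly and Kurtz \cite{doku} and Bertoin and Le Gall \cite{belg}. They describe allele frequencies in a population in which a single parent may replace a positive fraction of all individuals, as has been proposed for some marine species \cite{elwa}. The parameter is a finite measure $\Lambda$ on $[0,1]$. Reproduction events of \emph{size} $p\in(0,1]$ occur at rate
\[ \nu(dp)=p^{-2}\Lambda(dp)\ . \]
At each event a parent is drawn from the population, and its offspring replaces a fraction $p$ of the population. We call the allele of the parent the \emph{type} of the event. An atom of $\Lambda$ at $0$ adds the classical Wright--Fisher noise, and mutation and selection enter as a drift.

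For $\Lambda=\delta_0$ the transition density is a basic tool and is well understood, see Griffiths \cite{gr79} and Epstein and Mazzeo \cite{epma}. For other $\Lambda$ most work proceeds through moments and duality, see Cordero and M\"ohle \cite{como} and, for several alleles, Hummel \cite{hu}. The stationary distribution has been studied by Der and Plotkin \cite{depl} and Griffiths \cite{gr14}, and Griffiths and Mano \cite{grma} computed its density for two alleles and $\Lambda=\delta_1$. As far as we know, it has remained open for which $\Lambda$ the transition law has a density at all. This paper answers that question.

We need some notation. The alleles are $0,1,\ldots,d$ with $d\ge1$, and the state space is
\[ \Delta=\{x\in\R^d: x_0,x_1,\ldots,x_d\ge0\}\ ,\quad\text{where } x_0=1-x_1-\cdots-x_d\ . \]
Its vertices are $e_0=0$ and the unit vectors $e_1,\ldots,e_d$, and its interior is $\Delta^\circ$. The process $X=(X_t)$, with coordinates $X^0_t,\ldots,X^d_t$, has the generator
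\begin{align}\label{gen}
Lf=b\cdot\nabla f+\int_{[0,1]}\frac{T_pf-f}{p^2}\,\Lambda(dp)\ ,\quad
T_pf(x)=\sum_{i=0}^d x_i\,f\big(x+p(e_i-x)\big)\ .
\end{align}
At $p=0$ the integrand is read as its limit $\frac12\sum_{i,j\ge1}x_i(\delta_{ij}-x_j)\partial_i\partial_jf$. The drift $b=(b_1,\ldots,b_d)$ is smooth in a neighbourhood of $\Delta$. With $b_0=-b_1-\cdots-b_d$ we require $b_i(x)\ge0$ whenever $x\in\Delta$ and $x_i=0$. The drift of population genetics is
\begin{align}\label{drift}
b_i(x)=\sum_{j=0}^d x_jq_{ji}+x_i\Big(\sigma_i(x)-\sum_{j=0}^dx_j\sigma_j(x)\Big)\ .
\end{align}
Here $(q_{ji})$ is the rate matrix of the mutation chain, and the fitnesses $\sigma_i$ are real analytic in a neighbourhood of $\Delta$, for instance constants or polynomials. We say that $\Lambda$ has \emph{infinite activity} if
\begin{align}\label{inf}
\int_{[0,1]}p^{-2}\,\Lambda(dp)=\infty\ ,
\end{align}
that is, if $\Lambda(\{0\})>0$ or $\nu$ is infinite.

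For L\'evy processes infinite activity does not imply absolute continuity, see Sato \cite[Section 27]{sato}. Accordingly, the usual density criteria for jump processes ask for a regular jump measure \cite{bgj} or for a lower bound on the intensity of small jumps at all scales \cite{pic}. The results closest to ours use the drift and the randomness of the jump times instead. Nourdin and Simon \cite{nosi} showed that infinite activity suffices for one-dimensional equations with additive L\'evy noise and locally monotone drift. They extended this to elliptic Marcus equations on the line and left open the optimal criterion in more general settings. Kulik's time-stretching method covers additive noise in any dimension, and non-additive noise of finite variation, see \cite{ku} and the references there. Fournier \cite{fo} allows jump rates that depend on the state, in dimension one and for finite variation. These results do not cover \eqref{gen}. Here both the jumps and their rates depend on the state, the noise degenerates at the boundary, and the variation is infinite whenever the coalescent has no dust, that is, whenever $\int p^{-1}\Lambda(dp)=\infty$.

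\begin{theorem}\label{main}
Let $b$ be given by \eqref{drift} with an irreducible mutation chain, and let $X_0=x\in\Delta$ and $t>0$. Then the law of $X_t$ is absolutely continuous with respect to Lebesgue measure on $\Delta$ if and only if $\Lambda$ has infinite activity. In that case every stationary distribution is absolutely continuous too.
\end{theorem}

\noindent
We deduce this from a statement on general drifts. Let $Db$ be the Jacobian matrix of $b$ and
\[ U=\{x\in\Delta^\circ: b(x)\text{ and the columns of }Db(x)\text{ together span }\R^d\}\ . \]

\begin{theorem}\label{general}
Let $\Lambda$ have infinite activity, and let $X_0=x\in\Delta$ and $t>0$.
\begin{enumerate}[{\em(i)}]
\item The restriction of the law of $X_t$ to $U$ is absolutely continuous.
\item If $b$ is real analytic in $\Delta^\circ$ and $U\neq\emptyset$, then the restriction of the law of $X_t$ to $\Delta^\circ$ is absolutely continuous.
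\end{enumerate}
\end{theorem}

\noindent
Part (ii) also applies to models without mutation. It covers every analytic $b\not\equiv0$ if $d=1$. For any $d$ it covers constant fitnesses such that one of them, say $\sigma_0$, differs from all the others, because then $Db(e_0)$ is invertible.

Some assumption on the drift is needed.

\begin{theorem}\label{singular}
There is a measure $\Lambda$ with $\int p^{-1}\Lambda(dp)=\infty$ and the following property. If the values of $b$ on $\Delta$ lie in a proper linear subspace of $\R^d$, in particular if $b=0$, then the law of $X_t$ is singular for all $X_0=x\in\Delta$ and $t>0$.
\end{theorem}

\noindent
If $b$ is affine, or if $d=1$ and $b$ is analytic, then $U$ is empty exactly when the values of $b$ lie in a proper subspace. In these cases Theorems \ref{general} and \ref{singular} identify the drifts which produce a density on $\Delta^\circ$ for every $\Lambda$ of infinite activity.

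With two alleles, condition \eqref{inf} can be dropped in equilibrium.

\begin{theorem}\label{stationary}
Let $d=1$, and let $b$ be given by \eqref{drift} with $q_{01},q_{10}>0$. Then for every $\Lambda\neq0$ every stationary distribution is absolutely continuous.
\end{theorem}

\noindent
This does not extend to $d\ge2$: for $\Lambda=\delta_1$ a stationary distribution lives on the $d+1$ flow lines of $b$ that start at the vertices.

\section{Heuristics and outline}

To obtain a density we show that a shift of $X_t$ by a small amount $h$ is hardly visible to test functions which vary on the scale $h$ (Lemmas \ref{criterion} and \ref{key}). For this we construct a process $X'$ which has almost the same law as $X$, possibly after a time change, and whose endpoint differs from $X_t$ by a Gaussian vector of size much larger than $h$, up to an error much smaller than $h$. Since $\Lambda$ may look quite different at different scales, the construction depends on $h$.

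Let $r$ be somewhat smaller than $h$, and put
\[ A(\rho)=\int_{(\rho,1]}p\,\nu(dp)\ ,\qquad \gamma(\rho)=\frac{\Lambda[0,\rho]}{\rho^2}\ . \]
An event of size $p$ that has the same type in $X$ and $X'$ multiplies $X'-X$ by $1-p$. So the events of size above $r$ damp a perturbation at rate about $A(r)$.

One way to perturb is to let the drift run slightly faster or slower while the events of size above $r$ are kept. The cost in relative entropy is roughly $h^2\nu(r,1]$. The endpoint moves because the flow of $b$ does not commute with reproduction. At an event of type $i$ the defect is
\begin{align}\label{comm}
b\big(x+p(e_i-x)\big)-(1-p)b(x)=p\,\big(b(x)+Db(x)(e_i-x)\big)+O(p^2)\ ,
\end{align}
and this is where the set $U$ comes from. The method breaks down if the damping is too strong, or if the events of size below $r$ carry too much noise.

In these two situations we bias the types instead. This works for events whose effect at time $t$ is at most $r$, provided there are enough of them. Now the damping helps. Seen backwards from time $t$, the largest usable size is a threshold $\rho$ which starts at $r$ and grows at speed about $\rho A(\rho)$. Meanwhile the usable variance, in units of $r^2$, accumulates at rate $\gamma(\rho)$. The two rates are linked, since $-\gamma(\rho)$ is the derivative of
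\[ \int p\,\Big(1\wedge\frac p\rho\Big)\,\nu(dp)=A(\rho)+\rho\gamma(\rho) \]
if $\Lambda(\{0\})=0$. Up to constants, this is the rate at which a given external branch ends in a $\Lambda$-coalescent with $1/\rho$ lineages. Thus the threshold cannot pass the sizes responsible for the damping without collecting a large variance. Lemma \ref{threshold} makes this precise.

Several ingredients are borrowed. Perturbing time is the idea of \cite{nosi,ku}, and averaging over a finite-dimensional family of perturbations is in the spirit of \cite{dls}. Controls that reach their target only approximately are familiar from Hairer and Mattingly \cite{hama}. Lemma \ref{criterion} is a variant of the Besov space criterion of Debussche and Romito \cite{dero}. Finally, we condition on the sizes of the events and normalize a linear recursion by the product of its contraction factors, which leaves a sum of martingale differences. Kersting, Stanciu and Wakolbinger \cite{ksw} use this device for the number of external branches.

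\section{Proofs}

We first state four lemmas and derive Theorems \ref{main} and \ref{general} from them. Throughout, $m=\Lambda[0,1]$ and $\varphi_s$ is the flow of $b$. For a process $Y$ we write $Y^*$ for the supremum of $|Y|$ over the time interval under consideration.

Call $\Lambda$ \emph{elementary} if \eqref{inf} fails. Then $X$ follows the flow between the points of a Poisson process of finite rate. We refer to the times and sizes of the events, without their types, as the \emph{environment}. For general $\Lambda$ let $\Lambda_n$ be the image of $\Lambda$ under $p\mapsto p\vee\frac1n$. It is elementary, and we denote the corresponding process by $X^{(n)}$. The first lemma follows by the method of Ethier \cite{et}.

\begin{lemma}\label{approx}
The martingale problem for $L$ on $C^2(\Delta)$ is well posed. Its solution $X$ is a Markov process without fixed times of discontinuity, and $X^{(n)}\to X$ in distribution in the Skorohod space.
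\end{lemma}

\begin{proof}
For a multi-index $\alpha$ of order $k\ge1$ we have
\[ \partial^\alpha T_pf(x)=(1-p)^kT_p\partial^\alpha f(x)+p(1-p)^{k-1}\sum_{j=1}^d\alpha_j\int_0^1\partial^\alpha f\big((1-p)x+upe_j\big)\,du\ . \]
Since $(1-p)^k+kp(1-p)^{k-1}\le1$, the operator $T_p$ is a contraction for the norm $\|f\|_{C^3}=\sum_{|\alpha|\le3}\sup_\Delta|\partial^\alpha f|$. Also $\|f\circ\varphi_s\|_{C^3}\le e^{Cs}\|f\|_{C^3}$. The semigroup $P^{(n)}_s$ of $X^{(n)}$ is an average of compositions of such operators, so $\|P^{(n)}_sf\|_{C^3}\le e^{Cs}\|f\|_{C^3}$ for all $n$.

By Taylor's formula the generators for $\Lambda$ and $\Lambda_n$, applied to $f$, differ by at most $Cm\|f\|_{C^3}/n$. If $X$ solves the martingale problem for $L$, then considering $P^{(n)}_{t-s}f(X_s)$ gives $\E f(X_t)=\lim_n\E P^{(n)}_tf(X_0)$. This implies uniqueness and the Markov property \cite[Theorem 4.4.2]{etku}.

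Each $X^{(n)}$ is the sum of the integral of a bounded drift and a martingale whose predictable quadratic variation grows at rate at most $2m$. Hence the sequence is tight by Aldous' criterion. Its limit points solve the martingale problem and satisfy $\E|X_t-X_s|^2\le C|t-s|$.
\end{proof}

\noindent
By uniqueness, for any $\rho>0$ we may construct $X$ by interlacing the process belonging to the restriction of $\Lambda$ to $[0,\rho]$ with the events of size above $\rho$.

Call $f:\R^d\to[-1,1]$ an \emph{$h$-test function} if it is Lipschitz with constant $1/h$.

\begin{lemma}\label{criterion}
Let $\mu$ be a finite measure on $\R^d$. Assume that for some $\beta>0$, as $h\to0$,
\begin{align}\label{shift}
\int\big(f(x+y)-f(x)\big)\,\mu(dx)=O(h^\beta)
\end{align}
uniformly over $h$-test functions $f$ and $|y|\le h$. Then $\mu$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $g_h$ be the centered normal density with covariance $h^2I$, and $\mu_h=\mu*g_h$. If $|u|\le1$, then $u*g_h$ is an $h$-test function. Hence $\|\mu_h(\cdot-y)-\mu_h\|_{L^1}\le Ch^\beta$ for $|y|\le h$. By the triangle inequality this norm is at most $Ch^\beta(1+|y|/h)$ for all $y$. Integrating against $g_h(y)\,dy$ gives $\|\mu_{\sqrt2h}-\mu_h\|_{L^1}=O(h^\beta)$. So $\mu_h$ converges in $L^1$ along $h=2^{-j/2}$, and the limit is a density of $\mu$.
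\end{proof}

The third lemma deals with the boundary and with the complement of $U$.

\begin{lemma}\label{thin}
Let $\Lambda$ have infinite activity and let $t>0$.
\begin{enumerate}[{\em(i)}]
\item $\PP(X^i_t=0,\ b_i(X_t)>0)=0$ for $i=0,\ldots,d$.
\item $\PP(X_t\in\Delta^\circ,\ \psi(X_t)=0,\ \nabla\psi(X_t)\neq0)=0$ for every smooth $\psi:\Delta\to\R$.
\end{enumerate}
\end{lemma}

The main estimate is local. Fix $z\in U$. The vectors $F_i=b(z)+Db(z)(e_i-z)$, $0\le i\le d$, span $\R^d$, since $F_i-F_0=Db(z)e_i$ and $\sum_iz_iF_i=b(z)$. In view of \eqref{comm} we can choose $c,\delta,p_0\in(0,\frac12)$ with the following two properties. First, $x_0,\ldots,x_d\ge\delta$ on the ball
\[ B=\{x:|x-z|\le3\delta\}\ . \]
Second, for every unit vector $\zeta$ there is a type $i$ such that
\begin{align}\label{nondeg}
\big|\zeta\cdot\Phi\big(b(x+p(e_i-x))-(1-p)b(x)\big)\big|\ge cp
\end{align}
for all $x\in B$, all $p\le p_0$ and all matrices $\Phi$ with $\|\Phi-I\|\le\delta$.

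Let $t>0$ be so small that $\exp(t\sup_\Delta\|Db\|)\le1+\delta$, and put
\[ \kappa=\frac1{300}\ ,\qquad t_0=\frac{\kappa t}{12}\ . \]
For a path $w$ on $[0,t]$ let $\omega_i(w)\ge0$ be the largest upward jump of its $i$-th coordinate in $(t-t_0,t]$. With $\chi(u)=1\wedge(2-u)^+$ and $\varepsilon>0$ define the weight
\[ \Xi(w)=\chi\Big(\frac1\delta\sup_{s\le t}|w_s-z|\Big)\prod_{i=0}^d\Big(1-\chi\Big(\frac{\omega_i(w)}\varepsilon\Big)\Big)\ . \]
If $\Lambda(\{0\})>0$, the product over $i$ is omitted. The weight is Lipschitz for the supremum norm. It is Skorohod continuous at paths which are continuous at $t-t_0$ and at $t$.

\begin{lemma}\label{key}
Let $\Lambda$ be concentrated on $[0,p_0]$. Then for every starting point the measure $\mu=\E[\Xi(X);X_t\in\cdot\,]$ satisfies \eqref{shift} with $\beta=\kappa\delta/2$.
\end{lemma}

\noindent
The proofs of Lemmas \ref{thin} and \ref{key} are postponed.

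\begin{proof}[Proof of Theorem \ref{general}]
(i) Let $\mathcal N$ be a Lebesgue null set and $z\in U$. Assume first that $\Lambda$ and $t$ are as in Lemma \ref{key}. By Lemma \ref{criterion}, $\E[\Xi(X);X_t\in\mathcal N]=0$ for all $\varepsilon>0$. The probability that $X$ stays in $B$ and has no event of type $i$ and size above $\rho$ in $(t-t_0,t]$ is at most $\exp(-\delta t_0\nu(\rho,1])$. If $\Lambda(\{0\})=0$, this tends to $0$ as $\rho\to0$. Such an event makes $X^i$ jump upwards. Letting $\varepsilon\to0$ we therefore obtain, in all cases and for every starting point,
\[ \PP\Big(X_t\in\mathcal N,\ \sup_{s\le t}|X_s-z|\le\delta\Big)=0\ . \]

Now let $\Lambda$ and $t$ be general. Almost surely on $\{|X_t-z|<\delta\}$, for all small $u>0$, the interval $[t-u,t]$ contains no event of size above $p_0$, and $|X_s-z|\le\delta$ on this interval. The Markov property at time $t-u$, for rational $u$, gives $\PP(X_t\in\mathcal N,|X_t-z|<\delta)=0$. Countably many such balls cover $U$.

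(ii) Some $d\times d$ minor $\psi$ of the matrix $(b,Db)$ does not vanish identically. It is analytic in the connected set $\Delta^\circ$ and vanishes on $\Delta^\circ\setminus U$. So at each point of $\Delta^\circ\setminus U$ there is a multi-index $\alpha$ with $\partial^\alpha\psi=0$ and $\nabla\partial^\alpha\psi\neq0$. Lemma \ref{thin} (ii) gives $\PP(X_t\in\Delta^\circ\setminus U)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Lambda$ is elementary, the law of $X_t$ has an atom at $\varphi_t(x)$. Assume \eqref{inf}. By irreducibility, for each $y\in\partial\Delta$ there are $i,j$ with $y_i=0$, $y_j>0$ and $q_{ji}>0$, and then $b_i(y)>0$. Lemma \ref{thin} (i) shows that $X_t\in\Delta^\circ$ a.s.

It also follows that $b$ has no zero on $\partial\Delta$. Let $\bar y$ be the barycenter of $\Delta$. For $0<u\le1$ the field $(1-u)b(y)+u(\bar y-y)$ has no zero on $\partial\Delta$ either, since its $i$-th component is positive where $y_i=0$. Hence the Brouwer degree of $b$ on $\Delta^\circ$ at $0$ is $(-1)^d$, and $b(\Delta^\circ)$ contains a neighbourhood of $0$. By Sard's theorem $\det Db$ does not vanish identically. Thus $U\neq\emptyset$, and Theorem \ref{general} (ii) applies. A stationary distribution is a mixture of transition laws, so it is absolutely continuous as well.
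\end{proof}

We turn to Lemma \ref{key}. For small $h$ put
\[ K=h^{-\kappa}\ ,\qquad r=K^{-4}h\ ,\qquad p_*=K^{-15}\ ,\qquad A=A(r)\ , \]
so that $r<p_*$. We distinguish cases by means of the conditions
\begin{gather}
A\ge2A(p_*)\quad\text{and}\quad At\ge12\log(1/h)\ ,\label{condA}\\
\gamma(r)\ge K^{31}\ .\label{condB}
\end{gather}
Since $A(p_*)\le m/p_*$, for small $h$ we have
\begin{align}\label{smallA}
A\le K^{16}\quad\text{if \eqref{condA} fails.}
\end{align}
If $\Lambda(\{0\})>0$, then \eqref{condB} holds for all small $h$. Neither condition changes if $\Lambda$ is replaced by $\Lambda_n$ with $1/n<r$. By Lemma \ref{approx} we may therefore make this replacement, keeping the weight $\Xi$, provided that our bounds depend on $\Lambda_n$ only through $m$. So until Lemma \ref{key} is proved, \emph{$\Lambda$ is elementary and concentrated on $[0,p_0]$, and constants depend only on $m,d,b,c,\delta,t,\varepsilon$.}

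We read the environment backwards from time $t$, continuing it to negative times, and define two increasing processes $(\rho_u)_{u\ge0}$ and $(G_u)_{u\ge0}$ with $\rho_0=r$ and $G_0=0$. They change only at events. Consider an event of size $p$ at time $t-u$. If $p>\rho_{u-}$, we call it \emph{coarse} and put $\rho_u=\rho_{u-}/(1-p)$. Otherwise we call it \emph{fine} and put $G_u=G_{u-}+(p/\rho_{u-})^2$. The compensator of $G$ is $\int\gamma(\rho_u)\,du$. Let
\[ \tau=\inf\{u:G_u\ge K^{14}\}\ . \]
The jumps of $G$ are at most $1$, so every stopping time $\vartheta$ satisfies
\begin{align}\label{gain}
\E\int_0^{\vartheta\wedge\tau}\gamma(\rho_u)\,du\le2K^{14}\ .
\end{align}

\begin{lemma}\label{threshold}
If \eqref{condA} or \eqref{condB} holds, then $\PP(\tau\le t,\ \rho_\tau\le4p_*)=1-O(1/K)$.
\end{lemma}

\begin{proof}
Assume \eqref{condA}. Let $\vartheta$ be the first time $u$ with $A(\rho_u/4)\le A/2$. For $u<\vartheta$ we have $\rho_u<4p_*$. Consider
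\[ \Psi(\rho)=\int p\,\Big(1\wedge\frac{2p}\rho\Big)\,\nu(dp)\ ,\qquad\text{with}\quad\Psi'(\rho)=-\frac{2\Lambda[0,\rho/2]}{\rho^2}\ \text{ a.e.} \]
For $\rho\ge r$, looking only at the sizes $r<p\le\rho/4$ gives $\Psi(r)-\Psi(\rho)\ge\frac12(A-A(\rho/4))$. In particular $\Psi(r)-\Psi(\rho_\vartheta)\ge A/4$.

A coarse event of size $p$ moves $\rho$ to $\rho'=\rho/(1-p)\le2\rho$, and
\[ \Psi(\rho)-\Psi(\rho')\le2\Lambda[0,\rho]\Big(\frac1\rho-\frac1{\rho'}\Big)=2p\rho\,\gamma(\rho)\ . \]
So before $\vartheta$ the compensator of $-\Psi(\rho_u)$ grows at rate at most $8p_*A\,\gamma(\rho_u)$. With \eqref{gain} we get
\[ \frac A4\,\PP(\vartheta\le\tau\wedge t)\le16p_*AK^{14}\ ,\quad\text{that is,}\quad\PP(\vartheta\le\tau\wedge t)\le\frac{64}K\ . \]

It remains to bound $\PP(\vartheta\wedge\tau>t)$. Let $Y_u$ be the sum of the sizes of the coarse events up to $u$, plus $16p_*G_u$. Its jumps are at most $1$. Before $\vartheta$ its compensator grows at rate
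\[ A(\rho_u)+16p_*\gamma(\rho_u)\ge A(\rho_u)+4\rho_u\gamma(\rho_u)\ge A(\rho_u/4)\ge A/2\ . \]
Since $1-e^{-y}\ge y/2$ on $[0,1]$, the process $\exp(-Y_u+Au/4)$ stopped at $\vartheta$ is a supermartingale. On $\{\vartheta\wedge\tau>t\}$ we have $Y_t\le\log(\rho_t/r)+16/K\le\log(1/r)+1$. Therefore
\[ \PP(\vartheta\wedge\tau>t)\le\frac er\,e^{-At/4}\le\frac{eh^3}r=O(1/K)\ . \]

Now assume that \eqref{condA} fails and \eqref{condB} holds. Let $\vartheta$ be the time of the first coarse event. Then \eqref{gain} gives $\E[\vartheta\wedge\tau]\le2K^{-17}$. Hence $\PP(\vartheta\wedge\tau>t)=O(1/K)$, and $\PP(\vartheta\le\tau)=A\,\E[\vartheta\wedge\tau]\le2/K$ by \eqref{smallA}. Outside these two events $\tau\le t$ and $\rho_\tau=r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We shall define a random vector $\Gamma$ which, given $X$ and its environment, is centered normal with a covariance matrix $\Sigma$. It will satisfy
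\begin{align}\label{claim1}
\E[\Xi(X)f(X_t+\Gamma)]=\E[\Xi(X)f(X_t)]+O(1/K)
\end{align}
uniformly over $h$-test functions $f$ and, for some constant $c'>0$,
\begin{align}\label{claim2}
\PP\big(\Xi(X)>0\text{ and }\Sigma\text{ has an eigenvalue below }(c'Kh)^2\big)=O(K^{-\delta/2})\ .
\end{align}
This is sufficient. If no eigenvalue is below $(c'Kh)^2$, then a shift by $|y|\le h$ changes the conditional law of $\Gamma$ by $O(1/K)$ in total variation. So \eqref{shift} follows by applying \eqref{claim1} to $f$ and to $f(\cdot+y)$.

To prove \eqref{claim1} we couple $X$ with a perturbed process $X'$ and write $g=X'-X$. Let $\Phi_{s,u}$ solve $\partial_u\Phi_{s,u}=Db(X_u)\Phi_{s,u}$ with $\Phi_{s,s}=I$. By the choice of $t$ we have $\|\Phi_{s,t}-I\|\le\delta$. Further,
\begin{align}\label{lin}
b(X'_s)-b(X_s)=R_sg_s=Db(X_s)g_s+O(|g_s|^2)
\end{align}
with the bounded matrix $R_s=\int_0^1Db(X_s+ug_s)\,du$.

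Laws will be compared by relative entropy and Pinsker's inequality. The relative entropy of two sequences of types with conditional probabilities $\lambda,\lambda'$ is the expected sum of the terms
\begin{align}\label{entropy}
\lambda\log\frac\lambda{\lambda'}-\lambda+\lambda'\le\frac{(\lambda-\lambda')^2}{\lambda'}
\end{align}
over all steps and types. For marked point processes with bounded intensities $\lambda,\lambda'$ it is the expected integral of the same terms, by Jacod's likelihood formula \cite{ja}. By Jensen's inequality we still have an upper bound if $\lambda$ is computed in a larger filtration. As $\Xi$ vanishes on paths that leave $B$, we only need to compare laws up to the exit from $B$.

\medskip
\emph{Case 1: \eqref{condA} or \eqref{condB} holds.} By Lemma \ref{threshold} we may condition on an environment with $\tau\le t$ and $\rho_\tau\le4p_*$, putting $\Gamma=0$ for all other environments. Let $s_1<s_2<\cdots$ be the event times in $[t-\tau,t]$ and $p_1,p_2,\ldots$ the sizes. Put
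\[ \Pi(s)=\prod_{j\text{ coarse},\ s_j>s}(1-p_j)\ ,\qquad w_j=\Pi(s_j)p_j\ ,\qquad V=\sum_{j\text{ fine}}w_j^2\ . \]
In the backward reading, event $j$ meets the threshold $r/\Pi(s_j)$. Hence $w_j\le r$ for fine $j$, and $V=r^2G_\tau$. This gives
\begin{align}\label{bounds}
K^6h^2\le V\le2K^6h^2\ ,\qquad\Pi(s)\ge\frac r{4p_*}\ .
\end{align}
Let $v$ be an independent standard normal vector in $\R^d$ and
\[ \Gamma=KhDv\ ,\qquad D=\sum_{j\text{ fine}}\frac{w_j^2}V\,\Phi_{s_j,t}\ . \]
Since $\|D-I\|\le\frac12$, property \eqref{claim2} holds. For \eqref{claim1} we may fix $v$ with $|v|\le K$. Put $a=Khv$, so that $|a|\le K^2h$.

The process $X'$ has the same environment and drift as $X$, and equals $X$ before $s_1$. At a coarse event it takes the same type as $X$. At a fine event $j$ let
\[ \theta_j=\frac{w_j}V\,a\,\mathbf 1\{X'_{s_j-}\in B\}\ . \]
As $|\theta_j|\le K^{-8}$, the point $X'_{s_j-}+\theta_j$ lies in $\Delta$. We draw the type $i'$ for $X'$ according to the coordinates of this point, maximally coupled with the type $i$ for $X$. Given the past, $e_{i'}-e_i$ has mean $g_{s_j-}+\theta_j$, and its centered version $\eta_j$ has second moment at most $C(|g_{s_j-}|+|\theta_j|)$.

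Consider $Z_s=\Pi(s)g_s$, and note that $Z_t=g_t$. Between events $\dot Z_s=R_sZ_s$. At a coarse event $Z$ does not jump. At a fine event it jumps by
\[ w_j(e_{i'}-e_i-g_{s_j-})=w_j\theta_j+w_j\eta_j\ . \]
Let $N_s$ be the martingale $\sum w_j\eta_j$, summed over the fine events up to time $s$. Since $\sum w_j|\theta_j|\le|a|$, Gronwall's lemma gives $Z^*\le C(|a|+N^*)$. By Doob's inequality and \eqref{bounds},
\[ \E[(N^*)^2]\le C\Big(r|a|+\frac{Vp_*}r\,\E Z^*\Big)\le C\big(K^{-2}h^2+K^{-5}h\,\E Z^*\big)\ . \]
Together these bounds yield, for the $L^2$-norms,
\begin{align}\label{norms}
\|N^*\|_2\le Ch/K\ ,\qquad\|Z^*\|_2\le CK^2h\ ,\qquad\|g^*\|_2\le CK^{-9}\ .
\end{align}
If $\Xi(X)>0$ and $g^*\le\delta$, then $X'$ stays in $B$. In that case variation of constants, integration by parts in the term with $N$, and \eqref{lin} give
\[ g_t=Da+O(N^*+g^*Z^*)\ . \]
The error has expectation $O(h/K)$. Using \eqref{norms} and the Lipschitz properties of $\Xi$ and $f$, we obtain
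\begin{align}\label{close}
\E[\Xi(X')f(X'_t)]=\E[\Xi(X)f(X_t+\Gamma)]+O(1/K)\ .
\end{align}

By \eqref{entropy} the relative entropy of the law of $X'$ with respect to that of $X$, up to the exit from $B$, is at most
\[ C\,\E\Big[\sum_{j\text{ fine}}|\theta_j|^2+\sum_{j\text{ coarse}}|g_{s_j-}|^2\Big]\ . \]
The first sum is at most $|a|^2/V\le K^{-2}$. For the second, suppose the coarse event $j$ moves the threshold from $\rho$ to $\rho'$. Then $|g_{s_j-}|\le Z^*\rho'/r$. Also $\rho'\le2\rho<2p_j$, whence $\rho'^2\le2p_j\rho'=2(\rho'-\rho)$. These bounds telescope, so the second sum is at most $8p_*(Z^*/r)^2$, with expectation $O(K^{-3})$. By Pinsker's inequality we may replace $X'$ by $X$ on the left of \eqref{close}. This proves \eqref{claim1}.

\medskip
\emph{Case 2: both \eqref{condA} and \eqref{condB} fail.} In this case the weight contains the product over $i$, and by \eqref{smallA}
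\begin{align}\label{sparse}
A\le K^{16}\ ,\qquad\nu(r,1]\le A/r\le K^{20}/h\ ,\qquad\Lambda[0,r]\le K^{23}h^2\ .
\end{align}
We now call an event \emph{large} if its size exceeds $r$, and \emph{small} otherwise. Let $\Pi(s)$ be the product of the factors $1-p$ over the large events in $(s,t]$, and
\[ y(s)=\Pi(s)\,\Phi_{s,t}\,b(X_s)\ . \]
Divide $(t-t_0,t]$ into $\ell=\lceil K^{70}\rceil$ windows of length $T=t_0/\ell$, and let $y_l$ be the average of $y$ over the $l$-th window. Let $v_1,\ldots,v_\ell$ be standard normal variables, independent of each other and of everything else. Writing $\bar y$ and $\bar v$ for arithmetic means, we put
\[ \Gamma=K^{19}h\sum_{l=1}^\ell v_l(y_l-\bar y)=\int_0^tk(s)y(s)\,ds\ . \]
Here $k=K^{19}h(v_l-\bar v)/T$ on the $l$-th window, and $k=0$ on $[0,t-t_0]$.

We first check \eqref{claim2}. Let $t_1=t_0\wedge(A^{-1}\log K)$. Outside an event of probability $O(K^{-\delta/2})$ the following four statements hold.
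\begin{enumerate}[(a)]
\item \emph{$\Pi(t-t_1)\ge K^{-3}$.} Indeed $\E[1/\Pi(t-t_1)]\le e^{2At_1}\le K^2$.
\item \emph{If $\Xi(X)>0$, then $(t-t_1,t]$ contains an event of size above $p_*$ of each type.} If $t_1=t_0$, this follows from the definition of $\Xi$ as soon as $p_*<\varepsilon$. If $t_1<t_0$, then $At>12\log(1/h)$. Since \eqref{condA} fails, $A<2A(p_*)$, and so $t_1\nu(p_*,1]\ge\frac12\log K$. The probability of staying in $B$ and missing a given type is then at most $K^{-\delta/2}$.
\item \emph{Each event of size above $p_*$ in $(t-t_0,t]$ is further than $2T$ from both ends of this interval, and the sizes of the other large events within distance $2T$ of it add up to at most $K^{-19}$.} By the Mecke formula and Markov's inequality, the expected number of exceptions is at most $\nu(p_*,1]\,(4T+4t_0TAK^{19})$. This is $O(K^{-5})$, because $\nu(p_*,1]\le mK^{30}$.
\item \emph{The martingale formed by the jumps of $X$ at small events is bounded by $K^{-19}$.} This follows from Doob's inequality and \eqref{sparse}.
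\end{enumerate}
Assume (a)--(d) and $\Xi(X)>0$, and let $\zeta$ be a unit vector. Choose $i$ as in \eqref{nondeg} and an event of type $i$ as in (b), with time $s$ and size $p$. Then
\[ y(s)-y(s-)=\Pi(s)\,\Phi_{s,t}\big(b(X_s)-(1-p)b(X_{s-})\big)\ , \]
so $|\zeta\cdot(y(s)-y(s-))|\ge cK^{-18}$. By (c) and (d), $y$ oscillates by $O(K^{-19})$ on $[s-2T,s)$ and on $[s,s+2T]$. If $s$ lies in window $l$, it follows for small $h$ that $|\zeta\cdot(y_{l+1}-y_{l-1})|\ge cK^{-18}/2$. Hence
\[ \zeta\cdot\Sigma\zeta=K^{38}h^2\sum_l\big(\zeta\cdot(y_l-\bar y)\big)^2\ge\frac{c^2K^2h^2}8\ , \]
which proves \eqref{claim2}.

For \eqref{claim1} we may fix $v$ with $\max_l|v_l|\le K$. Then $|k|\le H:=CK^{90}h$, and $H\le\frac12$ for small $h$. Let $X'$ start at $X_0$ and move with drift $(1+k(s))b$. It has the same large events as $X$, with the same types. Small events of size $p$ and type $i$ occur at rate $X^i_{s-}\nu(dp)$ for $X$ and at rate $(1+k(s))X'^{\,i}_{s-}\nu(dp)$ for $X'$. They occur jointly at the smaller of these two rates.

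The jumps of $g$ at small events form a martingale $N$, with
\[ \E[(N^*)^2]\le C\Lambda[0,r]\,(H+\E g^*)\ . \]
A large event of size $p$ multiplies $g$ by $1-p$, and between large events
\[ dg_s=\big(R_sg_s+k(s)b(X'_s)\big)\,ds+dN_s\ . \]
As a function of its starting time, the propagator of this linear equation is a monotone function with values in $(0,1]$ times a bounded Lipschitz matrix. So its total variation is bounded by a constant, and integration by parts gives $g^*\le C(H+N^*)$. With \eqref{sparse} we obtain
\[ \|N^*\|_2\le CK^{57}h^{3/2}\ ,\qquad\|g^*\|_2\le CH\ . \]
The same argument with the propagator $\Pi(s)\Phi_{s,t}$, together with \eqref{lin}, gives
\[ g_t=\Gamma+O\big(N^*+(g^*+H)^2\big)\ . \]
Since $h=K^{-300}$, the error has expectation $O(h/K)$. So \eqref{close} holds again.

Let $X''$ be the Markov process with generator $(1+k(s))L$ started at $X_0$. It has the same drift and the same intensities of small events as $X'$. For large events of type $i$ we have to compare $X^i_{s-}\nu(dp)$ with $(1+k(s))X'^{\,i}_{s-}\nu(dp)$. By \eqref{entropy} and \eqref{sparse}, the relative entropy of $X'$ with respect to $X''$, up to the exit from $B$, is at most
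\[ C\nu(r,1]\,\big(H^2+\|g^*\|_2^2\big)\le CK^{200}h=CK^{-100}\ . \]
So we may replace $X'$ by $X''$ in \eqref{close}. Finally, $X''$ is distributed as $X$ run with the clock $s\mapsto s+\int_0^sk$. Because $\int_0^tk=0$, this clock is a homeomorphism of $[0,t]$ which fixes $t-t_0$ and $t$. Hence $(\Xi(X''),X''_t)$ has the law of $(\Xi(X),X_t)$, and \eqref{claim1} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
(i) Let $a,\eta>0$ and $\lambda_s=(\eta+m(t-s))^{-1}$. Put
\[ f(s,x)=\exp\Big(-\lambda_sx_i-a\int_s^t\lambda_u\,du\Big)\ , \]
so that $\partial_sf+b\cdot\nabla f=(-m\lambda_s^2x_i+\lambda_s(a-b_i))f$. For $p\le\frac12$ Taylor's formula gives
\[ \frac{T_pf-f}{p^2}\le\tfrac12\lambda_s^2x_if+\tfrac12\lambda_s^2x_i^2e^{-\lambda_sx_i/2}\le\tfrac12\lambda_s^2x_if+2\ . \]
For $p>\frac12$ the left-hand side is at most $4$. Thus $(\partial_s+L)f\le4m$ wherever $b_i\ge a$. For $0\le u<t$, optional stopping yields
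\[ \PP\big(X^i_t=0,\ b_i(X_s)\ge a\text{ for }u\le s\le t\big)\le\exp\Big(-a\int_u^t\lambda_s\,ds\Big)+4m(t-u)\ . \]
The first term on the right vanishes as $\eta\to0$. Letting $u\uparrow t$ and using $X_{t-}=X_t$ a.s., we get $\PP(X^i_t=0,b_i(X_t)>a)=0$.

(ii) Let $z\in\Delta^\circ$ with $\nabla\psi(z)\neq0$. We claim that there are an open neighbourhood $O$ of $z$ and $c_0,s_0>0$ such that
\begin{align}\label{anti}
\PP(\psi(X_s)\neq0\mid X_0=x)\ge c_0\quad\text{for }x\in O,\ 0<s\le s_0\ .
\end{align}
This implies (ii). Indeed, in the natural filtration $\PP(\psi(X_t)=0\mid\mathcal F_u)$ converges a.s. to $\mathbf 1\{\psi(X_t)=0\}$ as $u\uparrow t$, because $X_{t-}=X_t$ a.s. On $\{X_t\in O\}$ the limit is at most $1-c_0$, hence zero. Countably many such sets $O$ cover $\Delta^\circ\cap\{\nabla\psi\neq0\}$.

To prove \eqref{anti}, consider $X^{(n)}$ on $[0,s]$ and condition on the environment. Let $S_n$ be the sum of the squared sizes of the events, and $M$ the martingale formed by the jumps. Burkholder's inequality gives $\|M^*\|_4\le C\sqrt{S_n}$. Gronwall's lemma gives $X^{(n)}_u=\varphi_u(x)+M_u+O(sM^*)$ for $u\le s\le1$. With $a=\psi(\varphi_s(x))$ and $\zeta=\nabla\psi(\varphi_s(x))$ it follows that
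\[ W:=\psi(X^{(n)}_s)=a+\zeta\cdot M_s+O\big(sM^*+(M^*)^2\big)\ ,\qquad\|W\|_4\le|a|+C\sqrt{S_n}\ . \]
Choose $O$ and $\eta_0$ small, and assume $s\le\eta_0$ and $0<S_n\le\eta_0$. Then $|\zeta|$ is bounded away from $0$, and $X^{(n)}$ stays in a fixed compact subset of $\Delta^\circ$ with probability at least $\frac12$. On that subset the covariance matrix of the jump at an event of size $p$ is at least a constant times $p^2I$. Hence $\E(\zeta\cdot M_s)^2\ge c_1S_n$. For small $\eta_0$ this gives $\|W\|_2\ge c_2(|a|+\sqrt{S_n})$. By the Paley--Zygmund inequality, $|W|\ge c_3\sqrt{S_n}$ with conditional probability at least $c_3$. The positive constants $c_1,c_2,c_3,\eta_0$ do not depend on $n$, $s$, $x$ or the environment.

We have $\E S_n=ms$, and $S_n$ converges in distribution to a variable with Laplace transform
\[ \exp\Big(-s\int_{[0,1]}\frac{1-e^{-\lambda p^2}}{p^2}\,\Lambda(dp)\Big)\ . \]
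By \eqref{inf} this variable is a.s. positive. So for $s\le s_0:=\eta_0\wedge(\eta_0/(4m))$ there is $\eta>0$ with $\PP(\eta\le S_n\le\eta_0)\ge\frac12$ for large $n$. Thus $\PP(|\psi(X^{(n)}_s)|\ge c_3\sqrt\eta)\ge c_3/2$ for large $n$. This is a lower bound for a closed set, so it carries over to $X_s$ by Lemma \ref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
Let $p_1=\frac12$, $p_{k+1}=\exp(-p_k^{-2})$ and $\Lambda=\sum_kp_k\delta_{p_k}$. Then $\int p^{-1}\Lambda(dp)=\infty$. Choose a unit vector $\zeta$ with $\zeta\cdot b=0$ on $\Delta$. It suffices to show that $Y_t=\zeta\cdot X_t$ has a singular law.

Fix $k$ and list the sizes and types of the events of size at least $p_k$ in $[0,t]$, in order of occurrence. The expected length of this list is at most $tk/p_k$. A listed event maps $Y$ to $(1-p)Y+p\,\zeta\cdot e_i$. In between, $Y$ moves by the increments of a martingale $N$ with $\E[(N^*)^2]\le Ct\Lambda[0,p_{k+1}]\le Ctp_{k+1}$. Let $y$ be the image of $Y_0$ under the composition of the listed affine maps. Then $Y_t-y$ is the integral with respect to $N$ of a monotone step function with values in $(0,1]$. So $|Y_t-y|\le2N^*$.

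With probability tending to $1$ as $k\to\infty$, the list has length at most $p_k^{-3/2}$ and $2N^*\le p_{k+1}^{1/4}$. Then $Y_t$ lies in a deterministic set of Lebesgue measure at most
\[ 2\big(k(d+1)+1\big)^{p_k^{-3/2}}\exp\big(-p_k^{-2}/4\big)\ , \]
and this tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stationary}]
By Theorem \ref{main} we may assume that $\Lambda$ is elementary. Let $\lambda=\nu(0,1]\in(0,\infty)$, let $\mu$ be stationary, and put $\tilde\mu=\int\mu T_p\,\nu(dp)$. The equation $\int Lf\,d\mu=0$ says that
\[ (b\mu)'=\tilde\mu-\lambda\mu \]
in the sense of distributions on $\R$. So $b\mu$ is a function of bounded variation. As $b$ is analytic and $b(0)>0>b(1)$, it has finitely many zeros in $[0,1]$, all of them in $(0,1)$. The singular part of $\mu$ therefore consists of a finite set $S$ of atoms, which are zeros of $b$.

Near $z\in S$ we have $|b(x)|\le C|x-z|$. Since $\mu$ is finite, both one-sided limits of $b\mu$ at $z$ must vanish. Hence $(b\mu)'$ has no atom at $z$, and $\tilde\mu(S)=\lambda\mu(S)$. The absolutely continuous part of $\mu$ does not contribute to $\tilde\mu(S)$, because events with $p<1$ act by invertible affine maps and events with $p=1$ lead to $0$ or $1$. So almost every jump from $S$ ends in $S$. If $S$ were nonempty, this would fail for the upward jumps from its largest point.
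\end{proof}

\end{document}
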